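\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\sep}{t_{\mathrm{sep}}}
\newcommand{\dsep}{d_{\mathrm{sep}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
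\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Transitive expanders need not exhibit separation cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peres conjectured that random walk on every family of vertex-transitive expanders has cutoff in total variation. We show that the same statement for the separation distance is false. We construct bounded degree Cayley expanders on which lazy simple random walk has cutoff in total variation, while the separation distance stays close to $1/2$ for a positive fraction of the mixing time. In fact, any non-increasing function on $[1,8/7]$ with values in $[0,1]$ can be approximated by the separation profile of such a family. We also show that the factor $2$ in the classical comparison of the two mixing times is optimal for Cayley expanders. The graphs are built from division algebras over modular curves. The main step is a pointwise equidistribution estimate, obtained from a bilinear character sum.
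\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\Sigma$ be a symmetric generating set which does not contain the identity. The \textbf{\emph{lazy simple random walk}} on the corresponding Cayley graph is $X_t=g_1\cdots g_t$, where the $g_i$ are independent, equal to the identity with probability $1/2$ and uniform in $\Sigma$ otherwise. All densities in this paper are relative to the uniform distribution, and we write
\[
f_t(y):=|G|\,\PP[X_t=y].
\]
The \textbf{\emph{total-variation}} and \textbf{\emph{separation}} distances to equilibrium are
\[
d(t):=\frac1{2|G|}\sum_{y\in G}|f_t(y)-1|,\qquad \dsep(t):=1-\min_{y\in G}f_t(y).
\]
Both are non-increasing in $t$. Let $\mix(\eta)$ and $\sep(\eta)$ be the first times at which they are at most $\eta$, and put $\mix:=\mix(1/4)$. Reversibility gives (see \cite{LPW,HLP})
\begin{equation}\label{eq:compare}
\mix(\eta)\le \sep(\eta)\le 2\,\mix(\eta/4).
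\end{equation}
A sequence of walks has \textbf{\emph{total-variation cutoff}} if $\mix(\eta)/\mix(1-\eta)\to1$ for every $\eta\in(0,1)$. Cutoff in separation and in the $\ell_p$ distances is defined likewise. A sequence of graphs is a family of \textbf{\emph{expanders}} if the sizes diverge, the degrees are bounded and the spectral gaps are bounded away from zero.

\medskip

For the $\ell_p$ distances with $p>1$, expansion alone forces cutoff.

\begin{atheorem}[Chen and Saloff-Coste \cite{CSC}]\label{thm:A}
Lazy simple random walk on a family of expanders has $\ell_p$ cutoff for all $1<p\le\infty$.
\end{atheorem}

For total variation it does not, as shown by examples of Peres and Wilson and of Lubetzky and Sly \cite{LS}. Ding, Lubetzky and Peres \cite{DLP} asked whether total-variation cutoff and separation cutoff at least occur together, as they do for birth and death chains \cite{DSC,DLP}. The answer is negative.

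\begin{atheorem}[Hermon, Lacoin and Peres \cite{HLP}]\label{thm:B}
For lazy simple random walk on expanders, each of total-variation cutoff and separation cutoff can occur without the other.
\end{atheorem}

These counter-examples are very inhomogeneous. In each of them, a walk started from an exceptional vertex reaches the bulk of the graph along one of two routes of different speeds. Symmetry is expected to rule out such behavior: Peres conjectured that every family of vertex-transitive expanders has total-variation cutoff (see \cite{LS} and \cite[Problem 2.3]{Sal2}). This is known for Ramanujan graphs \cite{LP} and for long-range expanders \cite{Alt}, and it is equivalent to a bound on the varentropy \cite{Sal1}. The bound on the degree cannot be dropped, even for abelian groups \cite{BHS}.

\medskip

We prove that for the separation distance, transitivity, bounded degree and expansion together do not imply cutoff.

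\begin{theorem}\label{thm:main}
There is a family of Cayley expanders on which lazy simple random walk has total-variation cutoff but no separation cutoff. More precisely, all large enough graphs of the family satisfy
\[
0.49\le \dsep(t)\le 0.51\qquad\text{for }\ 1.01\,\mix\le t\le 1.13\,\mix .
\]
\end{theorem}

By Theorem \ref{thm:A}, these walks have cutoff in $\ell_p$ for every $1\le p\le\infty$. We know of no earlier family of transitive expanders on which lazy simple random walk fails to have cutoff in one of the standard distances.

The plateau at height $1/2$ can be replaced by any shape. Over a macroscopic range of times, monotonicity is the only constraint on the separation distance of Cayley expanders.

\begin{theorem}\label{thm:profile}
Let $\Phi:[1,\infty)\to[0,1]$ be non-increasing and equal to $0$ on $[8/7,\infty)$, and let $\delta>0$. There is a family of Cayley expanders with total-variation cutoff such that, for every $s\ge1+\delta$,
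\[
\Phi(s+\delta)-\delta-o(1)\ \le\ \dsep(\lfloor s\,\mix\rfloor)\ \le\ \Phi(s-\delta)+\delta+o(1).
\]
\end{theorem}

Theorem \ref{thm:main} is the case $\Phi=\frac12\ind_{[1,8/7)}$, $\delta=1/200$. The same construction shows that the factor $2$ in \eqref{eq:compare} cannot be lowered for Cayley expanders.

\begin{theorem}\label{thm:two}
For every $\delta\in(0,1)$ there is a family of Cayley expanders with total-variation cutoff such that $\dsep(\lfloor(2-\delta)\mix\rfloor)\to1$.
\end{theorem}

\begin{remark}
All our graphs are simple and unweighted. Their degree is a large constant. Both the degree and the lower bound on the spectral gap depend on $\Phi$ and $\delta$.
\end{remark}

\begin{remark}
We do not settle Peres' conjecture for total variation. It contains the other half of Theorem \ref{thm:B} for transitive expanders, since a family with separation cutoff and no total-variation cutoff would refute it. We also do not know whether $8/7$ can be replaced in Theorem \ref{thm:profile} by $2$, the largest value allowed by \eqref{eq:compare}.
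\end{remark}

\subsection{Organization of the paper}
In \S~\ref{s:overview} we explain the mechanism and its relation to earlier constructions. In \S~\ref{s:prelim} we set up the algebra, and in \S~\ref{s:holes} we prove the main estimate. The graphs are defined in \S~\ref{s:graphs} and the theorems are proved in \S~\ref{s:examples}. The proofs of five technical lemmas are given in the appendix.

\section{An overview of the construction}\label{s:overview}

\subsection{An idea to produce a plateau}
Call $y$ a \emph{hole} at time $t$ if $f_t(y)\approx0$. After the total-variation mixing time holes are rare, but a single one keeps the separation distance close to $1$.

Suppose that the group has a central subgroup $Z$ of order $p$. The density of the walk on the quotient by $Z$ is the average of $f_t$ over cosets of $Z$. Suppose also that a hole exists, and that in every coset of $Z$ all points but at most one have $f_t\approx1$. Then the separation distance of the quotient is close to $1/p$. This value does not depend on $t$, so it persists as long as the two assumptions do. Products of such quotients give other profiles.

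The second assumption is the difficult one. It concerns \emph{every} coset, at times well below $2\mix$, whereas second moment bounds only control most cosets.

\subsection{An idea to locate the holes}
Our groups are quotients of lamplighter groups over $L=\mathrm{PSL}_2(\F_\ell)$. Their lamp part is the dual $M$ of a space of $k\times k$ matrix-valued functions on a curve over $\F_q$. The dimension of $M$ is about $kr$, for a parameter $r$. A lamp is a functional $\phi\mapsto v\phi(P)u$, where $P$ is a point, $v$ a row vector and $u$ a column vector. A random lamp carries about $2k$ symbols of information, so about $r/2$ lamps suffice to mix $M$.

The functions belong to a division algebra. As a result, lamps at distinct points are linearly independent until there are about $r$ of them. A lamp at a point which the walk never visits is therefore a hole until about $r$ lamps have been used.

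Functions can be multiplied, so each $y\in M$ defines a bilinear form $(\sigma,\phi)\mapsto y(\sigma\phi)$. The hole above gives a form of bounded rank. Our main estimate is a converse: once there are somewhat more than $7r/8$ lamps, the density is $1+o(1)$ at every $y$ whose form has at least about half the maximal rank. We let $Z$ be generated by an invariant functional of almost maximal rank. Rank is subadditive, so each coset of $Z$ contains at most one exceptional point.

Rare trajectories with too few lamps are not covered by this estimate, and they could create large peaks of density in the coset of the hole. We remove them with an extra coordinate, the \emph{clock}, which stays in a tiny set until enough points have been visited.

\subsection{Related constructions}
Expanding semidirect products built from invariant codes are due to Alon, Lubotzky and Wigderson \cite{ALW}. Modular curves were used for codes by Tsfasman, Vl\u adu\c t and Zink \cite{TVZ}, and Galois covers for transitive codes by Stichtenoth \cite{Sti}. Our function spaces are equivariant versions of the sum-rank codes of Berardini and Caruso \cite{BC}, and Lemma \ref{lem:RR} is a crude form of their Riemann--Roch theory. The hole comes from the supercode argument for covering radii \cite{CHLL}, and the bilinear form is the syndrome matrix of algebraic decoding. Holes of arithmetic origin were found in Ramanujan Cayley graphs by Sardari \cite{Sar}. The new ingredients are the central quotient and the pointwise estimate of Proposition \ref{prop:bilinear}.

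\section{Preliminaries}\label{s:prelim}

We fix $\eps\in(0,1/100]$ and set
\[
k:=\lceil 3/\eps\rceil,\qquad \tau:=\eps/100 .
\]
We then fix a prime $p$, sufficiently large in terms of $\eps$ only, and put $q:=p^2$. The graphs are indexed by the primes $\ell>p$. We write $L:=\mathrm{PSL}_2(\F_\ell)$ and $n:=|L|$. \emph{Constants in $O(\cdot)$ depend on $\eps$ but not on $p$ or $\ell$.} Limits, $o(\cdot)$ and ``with high probability'' refer to $\ell\to\infty$. Dimensions are over $\F_q$ unless stated otherwise.

\subsection{The curve}
We use two classical facts. The first follows from Selberg's theorem (see \cite[\S4.4]{Lub}). Let $\Gamma\subset L$ consist of the four elementary matrices with off-diagonal entry $\pm1$. Then simple random walk on $L$ with generators $\Gamma$ has spectral gap at least an absolute constant $\lambda\in(0,1]$.

\begin{atheorem}[Igusa \cite{Igu}, Ihara \cite{Iha}; see also \cite{TVZ}]\label{thm:curve}
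There is a smooth projective geometrically connected curve $Y$ over $\F_q$, of genus $1\le g_Y\le n$, with a Galois cover $Y\to\mathbf P^1$ of group $L$ in which at least $\lfloor p/12\rfloor$ points of $\F_q$ split completely.
\end{atheorem}

Here $Y$ is the modular curve of level $\ell$, of genus $1+n(\ell-6)/(12\ell)$. We take the model defined by the projective Galois action on the $\ell$-torsion of an elliptic curve over $\F_q(j)$ with invariant $j$. The image is $L$ both geometrically and over $\F_q$, since $q$ is a square. The $\lfloor p/12\rfloor$ supersingular values $j\ne0,1728$ lie in $\F_q$, and they split because Frobenius acts there as the scalar $\pm p$.

Translate the coordinate $x$ on $\mathbf P^1$ so that $0$ is a split value. Let $x_1,\dots,x_h$ be other split values, where $h:=\lfloor p/12\rfloor-1$. Fix a point $Q$ above $0$ and a point $P_i$ above each $x_i$. The $hn$ rational points
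\[
\Omega:=\{lP_i:\ l\in L,\ 1\le i\le h\}
\]
are called \textbf{\emph{sites}}. Let $D$ be the divisor of poles of $x$ on $Y$, which is $L$-invariant of degree $n$. Set
\[
m_0:=\lfloor\tau h\rfloor,\qquad r_0:=m_0n .
\]
The ratio $r_0/n$ grows linearly in $p$. By taking $p$ large we can therefore make any term $O(n)$, or even $O(n\log q)$, an arbitrarily small multiple of $r_0$. We do this without further comment.

\subsection{A division algebra}
Let $\F_{q^k}[\varpi]$ be the skew polynomial ring with $\varpi c=c^q\varpi$, and identify its central element $\varpi^k$ with $x$. The rings $\F_{q^k}[\varpi]$ and $\F_{q^k}[\varpi^{-1}]$ glue to a sheaf of algebras on $\mathbf P^1$. As a vector bundle it is $O^{\oplus k}\oplus O(-1)^{\oplus k(k-1)}$. Its fibre at $x_i\neq0$ is a central simple algebra of dimension $k^2$ over a finite field, and we identify it with $\Mat_k(\F_q)$.

Let $\cO$ be the pull-back of this sheaf to $Y$. It carries an action of $L$, and its fibre at every site is $\Mat_k(\F_q)$. Its Euler characteristic is $\chi(\cO)=k^2(1-g_Y)-k(k-1)n$, so
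\[
-\gamma\le\chi(\cO)\le0,\qquad\text{where }\gamma:=2k^2n .
\]
Let $B$ be the generic fibre of $\cO$, an algebra of dimension $k^2$ over $\F_q(Y)$. Completion at $Q$ embeds $\F_q(Y)$ in $\F_q((x))$, and hence embeds $B$ in the skew field $\F_{q^k}((\varpi))$. Thus $B$ has no zero divisors, and so it is a division algebra.

A \textbf{\emph{lattice}} is a non-zero coherent right $\cO$-submodule $\cG$ of the constant sheaf $B$. It is a vector bundle of rank $k^2$, and $H^0(\cG)\subset B$. We write $h^0=\dim H^0$. If $\cG\subset\cG'$, then $\chi(\cG')-\chi(\cG)=\dim(\cG'/\cG)$. For a divisor $E$ we have $\chi(\cG(E))=\chi(\cG)+k^2\deg E$. For $\sigma\in B\setminus\{0\}$, the lattice $\sigma\cG$ is isomorphic to $\cG$.

\begin{lemma}\label{lem:RR}
Every lattice satisfies $h^0(\cG)\ge\chi(\cG)$, with equality if $\chi(\cG)>\gamma$. If $H^0(\cG)\ne0$, then $\chi(\cG)\ge\chi(\cO)$ and $h^0(\cG)\le\chi(\cG)+3\gamma$.
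\end{lemma}

\begin{lemma}\label{lem:count}
Given a lattice $\cG_0$, there are at most $q^{O(n)}$ lattices $\cG\supset\cG_0$ with $\dim(\cG/\cG_0)\le2\gamma$.
\end{lemma}

Let $\cV$ contain one non-zero row vector from each line of $\F_q^k$, and put $\kappa:=|\cV|=(q^k-1)/(q-1)$. For a lattice $\cG$ and a site $P$, the fibre $\cG/\cG(-P)$ is a right $\Mat_k(\F_q)$-module of dimension $k^2$, and so is isomorphic to $\Mat_k(\F_q)$. It has $\kappa$ maximal submodules, corresponding to $\{a:va=0\}$ for $v\in\cV$. Each has codimension $k$, and two distinct ones intersect in codimension $2k$.

\begin{lemma}\label{lem:second}
Let $\cG$ be a lattice. At each of $b$ given sites, choose a maximal submodule of the fibre of $\cG$, uniformly and independently. For $\phi\in H^0(\cG)$, let $w_\cG(\phi)$ be the probability that the values of $\phi$ lie in all the chosen submodules. Then
\[
\sum_{\phi\ne0}w_\cG(\phi)^2\le q^{\chi(\cG)+3\gamma-(2k-1)b}.
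\]
\end{lemma}

\begin{proof}
Make two independent choices, and let $N$ be the number of sites at which they agree. Together they cut out a lattice $\cG'\subset\cG$ with $\chi(\cG')=\chi(\cG)-2kb+kN$. The sum equals $\E[\,|H^0(\cG')|-1]$, which is at most $\E\,q^{\chi(\cG')+3\gamma}$ by Lemma \ref{lem:RR}. Finally, $\E\,q^{kN}=(1+(q^k-1)/\kappa)^b=q^b$.
\end{proof}

\section{Holes and pointwise equidistribution}\label{s:holes}

Fix $\beta\in[1,2]$ and set
\[
m:=\lceil\beta m_0/(2k)\rceil,\qquad r:=2kmn,\qquad\text{so that }\ \beta r_0\le r\le\beta r_0+2kn .
\]
Define
\[
\cF:=\cO(2mD),\qquad U:=H^0(\cO(mD)),\qquad M:=H^0(\cF)^* .
\]
By Lemma \ref{lem:RR}, $\dim M=\chi(\cF)=kr+\chi(\cO)$ and $\dim U=kr/2+\chi(\cO)$. Since $U\cdot U\subset H^0(\cF)$, each $y\in M$ defines a bilinear form $(\sigma,\phi)\mapsto y(\sigma\phi)$ on $U\times U$. We denote its rank by $\rk(y)$.

For a site $P$, a row vector $v$ and a column vector $u$, the \textbf{\emph{lamp}} $e(P,v,u)\in M$ is the functional $\phi\mapsto v\phi(P)u$. The group $L$ acts on $M$, and $l\cdot e(P,v,u)=e(lP,v,u)$.

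Let $S=(S_P)_{P\in\Omega}$ be a collection of spaces of row vectors, and let $\rho_P:=\dim S_P$. We write
\[
|\rho|:=\sum_P\rho_P,\qquad R(\rho):=|\{P:\rho_P>0\}| .
\]
The conditions $S_P\,\phi(P)=0$ define a lattice $\cF_S\subset\cF$ with
\begin{equation}\label{eq:chiS}
\chi(\cF_S)=\chi(\cO)+k(r-|\rho|).
\end{equation}
The span $V_S$ of the lamps $e(P,v,u)$ with $v\in S_P$ is the annihilator of $H^0(\cF_S)$.

Given $\rho$, choose the $S_P$ uniformly and independently among the spaces of dimension $\rho_P$, and then choose a uniform element of $V_S$. Fix a non-trivial additive character $\psi$ of $\F_q$. By orthogonality, the density of this random element is
\begin{equation}\label{eq:F}
F_\rho(y)=\E\sum_{\phi\in H^0(\cF_S)}\psi(y(\phi)).
\end{equation}

Let $y_0\in M$ be evaluation in the fibre of $\cF$ at $Q$, followed by a fixed non-zero functional on that fibre. Note that $\rk(y_0)\le k^2$.

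\begin{proposition}\label{prop:hole}
If $|\rho|>r$ then $F_\rho\equiv1$. For every $\rho$,
\[
F_\rho(y_0)\le q^{11k^2n}\,\ind_{\{|\rho|\ge r-5kn\}}.
\]
\end{proposition}

\begin{proof}
We use \eqref{eq:chiS} and Lemma \ref{lem:RR}. If $|\rho|>r$ then $H^0(\cF_S)=0$. If $|\rho|\ge r-5kn$ then $h^0(\cF_S)\le5k^2n+3\gamma=11k^2n$. If $|\rho|<r-5kn$ then $\chi(\cF_S(-Q))>\gamma$, so $h^0(\cF_S)-h^0(\cF_S(-Q))=k^2$. In this last case $H^0(\cF_S)$ maps onto the fibre at $Q$. Hence $y_0$ does not vanish on it, and the sum in \eqref{eq:F} is zero.
\end{proof}

The following is our main estimate. We prove it by factoring the sections in \eqref{eq:F}, which turns the sum into a bilinear sum in the manner of Vinogradov.

\begin{proposition}\label{prop:bilinear}
If $R(\rho)\ge7r/8$, then for every $y\in M$
\[
|F_\rho(y)-1|\le q^{\,k(r-R(\rho))+r/2-\rk(y)/2+O(n)} .
\]
\end{proposition}

\begin{proof}
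By Proposition \ref{prop: hole-ref} we may assume that $|\rho|\le r$.

\emph{Step 1: Splitting the sites.} Let $\Omega_0:=\{P:\rho_P\ge2\}$. Then
\begin{equation}\label{eq:b0}
b_0:=\sum_{P\in\Omega_0}\rho_P\le2(|\rho|-R(\rho))\le r/4 .
\end{equation}
Split the $|\rho|-b_0$ sites with $\rho_P=1$ into two sets $\Omega_1$ and $\Omega_2$, of sizes $b_1$ and $b_2$, such that
\begin{equation}\label{eq:b1}
0<\chi(\cO(mD))-k(b_0+b_1)\le k .
\end{equation}
This is possible because $b_0\le r/4$ and $|\rho|\ge7r/8$. We have
\begin{equation}\label{eq:sizes}
b_1=r/2-b_0+O(n),\qquad b_2=|\rho|-r/2+O(n).
\end{equation}
We condition on $(S_P)_{P\in\Omega_0}$ and bound the conditional expectation $\mathcal S$ of the sum over $\phi\ne0$ in \eqref{eq:F}. The term $\phi=0$ contributes $1$.

\emph{Step 2: Factoring.} Let $\cF'\subset\cF$ be the random lattice cut out by the conditions at $\Omega_0\cup\Omega_1$. The middle term of \eqref{eq:b1} is $\chi(\cF'(-mD))$. So we can choose, by a fixed rule, a non-zero
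\[
\sigma\in H^0(\cF'(-mD))\subset U .
\]
Put $\cG:=\sigma^{-1}\cF'$. Since $\sigma\cO\subset\cF'(-mD)$, we have $\cG\supset\cO(mD)$. Moreover,
\[
\chi(\cG)=\chi(\cF')\le kr/2+k,\qquad \dim(\cG/\cO(mD))\le k+\gamma .
\]
By Lemma \ref{lem:count}, $\cG$ takes at most $q^{O(n)}$ values.

Let $\alpha_\cG(\sigma)$ be the probability of obtaining the pair $(\cG,\sigma)$. The pair determines $\cF'=\sigma\cG$, and hence the lines $S_P$ for $P\in\Omega_1$. Therefore $\alpha_\cG(\sigma)\le\kappa^{-b_1}$, and
\begin{equation}\label{eq:alpha}
\sum_{\sigma\in U}\alpha_\cG(\sigma)^2\le q^{-(k-1)b_1}.
\end{equation}

The lattice $\cF_S$ is obtained from $\cF'$ by choosing a uniform maximal submodule of the fibre at each site of $\Omega_2$, independently. Left multiplication by $\sigma$ is an isomorphism $\cG\to\cF'$ of right $\cO$-modules, so it matches the maximal submodules of the fibres. For $\phi\in H^0(\cG)$, the conditional probability given $(\cG,\sigma)$ that $\sigma\phi\in H^0(\cF_S)$ is therefore the weight $w_\cG(\phi)$ of Lemma \ref{lem:second} for the sites $\Omega_2$. In particular \emph{it does not depend on $\sigma$}. Extending $y$ arbitrarily to an $\F_q$-linear functional on $B$, we obtain
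\begin{equation}\label{eq:bil}
\mathcal S=\sum_{\cG}\ \sum_{\sigma\in U}\ \sum_{\phi\in H^0(\cG)\setminus\{0\}}\alpha_\cG(\sigma)\,w_\cG(\phi)\,\psi(y(\sigma\phi)).
\end{equation}

\emph{Step 3: Cancellation.} Consider a bilinear form of rank $\varrho$ on a pair of spaces of dimensions $d_1$ and $d_2$. By orthogonality of characters, the matrix obtained by applying $\psi$ to its values has operator norm $q^{(d_1+d_2-\varrho)/2}$.

In \eqref{eq:bil} both $U$ and $H^0(\cG)$ have dimension at most $kr/2+O(n)$. Since $U\subset H^0(\cG)$, the form $y(\sigma\phi)$ on $U\times H^0(\cG)$ has rank at least $\rk(y)$. Using \eqref{eq:alpha} and Lemma \ref{lem:second}, and summing over $\cG$, we get
\begin{align*}
\log_q|\mathcal S|
&\le\frac{kr-\rk(y)}2-\frac{(k-1)b_1}2+\frac{kr/2-(2k-1)b_2}2+O(n)\\
&=k\Big(r-|\rho|+\frac{b_0}2\Big)+\frac{b_1+b_2}2-\frac{\rk(y)}2+O(n),
\end{align*}
where the second line uses \eqref{eq:sizes}. The claim follows from \eqref{eq:b0} and $b_1+b_2\le r$.
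\end{proof}

We now define the central subgroup. Let $E$ be the set of the $mn$ sites above $x_1,\dots,x_m$, and let
\[
z(\phi):=\sum_{P\in E}\tr\phi(P),\qquad Z:=\F_p\,z\subset M .
\]
The functional $z$ is fixed by $L$. Evaluation on $E$ maps $U$ to $\Mat_k(\F_q)^E$, a space of dimension $kr/2$. Its kernel $H^0(\cO(mD-E))$ has dimension at most $3\gamma$, so its image has codimension at most $4\gamma$. The trace form is non-degenerate, and hence
\begin{equation}\label{eq:rkz}
\rk(z)\ge kr/2-8\gamma .
\end{equation}
The image of $F_\rho$ in $M/Z$ is the density $\bar F_\rho(y):=\frac1p\sum_{c\in\F_p}F_\rho(y+cz)$.

\begin{corollary}\label{cor:plateau}
Suppose that $R(\rho)\ge(7/8+\eps/3)r$. Then
\begin{align*}
\bar F_\rho(y)&\ge1-1/p-q^{-n}\qquad\text{for all }y\in M,\\
\bar F_\rho(y_0)&\le1-1/p+q^{-n}+q^{11k^2n}\,\ind_{\{|\rho|\ge r-5kn\}} .
\end{align*}
\end{corollary}

\begin{proof}
Suppose that $\rk(y)\ge\rk(z)/2$. By \eqref{eq:rkz} and $k\eps\ge3$, the exponent in Proposition \ref{prop:bilinear} is at most
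\[
-k\eps r/3+r/2+O(n)\le-r/2+O(n)\le-n .
\]
Two points of a coset of $Z$ differ by an element of rank $\rk(z)$, so at most one of them has rank less than $\rk(z)/2$. As $F_\rho\ge0$, this proves the first bound. In the coset of $y_0$ the exceptional point is $y_0$ itself, and Proposition \ref{prop:hole} applies to it.
\end{proof}

\section{The Cayley graphs}\label{s:graphs}

\subsection{The clock}
Let $M'$ be the dual of the space of functions in $\F_q(Y)$ with poles bounded by $m_0D$. By Riemann--Roch, $\dim M'\ge r_0-n$. Let $\ev_P\in M'$ denote evaluation at a site $P$. A non-zero function in this space has at most $r_0$ zeros, so
\begin{equation}\label{eq:span}
\text{the evaluations at more than $r_0$ distinct sites span $M'$.}
\end{equation}
Let $\cB\subset M'$ be the set of linear combinations of evaluations at no more than $(1-\eps/2)r_0$ sites. Since $hn\le2r_0/\tau$ and $q$ is large,
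\begin{equation}\label{eq:ball}
|\cB|/|M'|\le2^{hn}q^{\,n-\eps r_0/2}\le q^{-n}.
\end{equation}

\subsection{Building blocks}
A block is determined by $\beta\in[1,2]$ and by one of the following two choices of an $L$-module $A$, with subgroups $A_{i,v}$ for $1\le i\le h$ and $v\in\cV$.
\begin{itemize}
\item[(I)] $A=(M/Z)\times M'$ and $A_{i,v}=\{(e(P_i,v,u)+Z,\ c\ev_{P_i}):u\in\F_q^k,\ c\in\F_q\}$.
\item[(II)] $A=M$ and $A_{i,v}=\{e(P_i,v,u):u\in\F_q^k\}$.
\end{itemize}
By Lemma \ref{lem:RR}, $H^0(\cF)$ maps onto the fibre at each site, so $e(P_i,v,u)\ne0$ when $u\ne0$. A lamp has rank at most $k^2$, so it is not in $Z\setminus\{0\}$. Hence $|A_{i,v}|$ equals $q^{k+1}$ in type (I) and $q^k$ in type (II).

Put $\Lambda:=h\kappa|A_{i,v}|$. To avoid multiple edges we add a bounded group of tags. Let $\Theta$ be an elementary abelian $2$-group with $\Lambda\le4|\Theta|<2\Lambda$, and choose distinct non-zero elements $\theta_{i,v}\in\Theta$. The \textbf{\emph{block}} is the Cayley graph of $(A\rtimes L)\times\Theta$ with two kinds of generators:
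\begin{itemize}
\item the \emph{moves} $(0,g,\theta)$, for $g\in\Gamma$ and $\theta\in\Theta$;
\item the \emph{lamp steps} $(a,1,\theta_{i,v})$, for all $i$, $v$ and $a\in A_{i,v}$.
\end{itemize}
These are $4|\Theta|+\Lambda$ distinct non-identity elements, and they form a symmetric set. Their number depends on neither $\ell$ nor $\beta$.

Our graphs are Cartesian products of a fixed number $J$ of blocks of the same type, with parameters $\beta_1,\dots,\beta_J$. They are simple Cayley graphs of bounded degree. We denote the product group by $G$ and the $L^J$-coordinate of $X_t$ by $l_t$.

\begin{lemma}\label{lem:gap}
These graphs form a family of expanders.
\end{lemma}

\begin{lemma}\label{lem:tv}
Lazy simple random walk on these graphs has total-variation cutoff.
\end{lemma}

\subsection{The law of the walk}
A given step of the lazy walk is a lamp step in a given block with probability
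\[
\nu:=\frac{\Lambda}{2J(\Lambda+4|\Theta|)},
\]
and it is a move in that block with probability $\nu'\ge\nu$. We measure time in units of
\[
t_*:=r_0/\nu .
\]
Suppose a lamp step with label $(i,v)$ is made while the $L$-coordinate of the block is $l$. We then say that it \emph{visits} the site $lP_i$ with the vector $v$. For one block, let $K_t$ be the number of lamp steps by time $t$, and let $R_t$ be the number of sites visited. Let $S_P$ be the span of the vectors with which $P$ was visited, and let $\rho_P:=\dim S_P$. Then
\[
R_t=R(\rho)\le|\rho|\le K_t .
\]
We add the index $j$ to refer to the $j$-th block.

\begin{lemma}\label{lem:visits}
Fix $s\in(0,3]$ and let $t=\lfloor st_*\rfloor$. With high probability, every block satisfies
\[
(s-\eps/4)r_0\le R_t\le K_t\le(s+\eps/4)r_0 .
\]
Moreover, for every non-empty set $I$ of blocks,
\begin{equation}\label{eq:tail}
q^{11k^2n|I|}\ \PP\big[K^j_t\ge(s+\eps/2)r_0\text{ for all }j\in I\big]\longrightarrow0 .
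\end{equation}
\end{lemma}

The \textbf{\emph{skeleton}} at time $t$ consists of the following data: the block and the kind of each step, the element $g$ of each move, the index $i$ of each lamp step, and the dimensions $\rho^j$. It determines $l_t$ and the visited sites.

Given the skeleton without the dimensions, the variables $v$, $u$, $c$ and $\theta$ of all steps are independent and uniform. The spaces $S_P$ are then independent, with $\mathrm{GL}_k(\F_q)$-invariant laws. So, given also their dimensions, they are independent and uniform. Given all the vectors $v$, the sum of the lamps is uniform on $V_S$. Consequently, \emph{given the skeleton}, the blocks are independent, and in each block:
\begin{itemize}
\item[(a)] the $M/Z$-coordinate has density $\bar F_\rho$ in type (I), and the $M$-coordinate has density $F_\rho$ in type (II);
\item[(b)] in type (I), the $M'$-coordinate is independent of the $M/Z$-coordinate, and is uniform on the span of the evaluations at the visited sites;
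\item[(c)] if $R_t>h$ then a move has occurred, so the $\Theta$-coordinate is uniform and independent of the other coordinates.
\end{itemize}

\section{Total-variation cutoff with a prescribed separation profile}\label{s:examples}

\subsection{Cayley expanders without separation cutoff}

\begin{example}\label{ex:1}
Let $\beta_*:=\frac87(1-\eps)$. Take the product of $J\ge1$ blocks of type (I), with parameters $\beta_1,\dots,\beta_J\in[1,\beta_*]$.
\end{example}

The prime $p$ depends only on $\eps$, so $J$ and the $\beta_j$ may be chosen after $p$.

\begin{proposition}\label{prop:profile}
In Example \ref{ex:1}, fix $s\in[1+\eps,3]$ and let $t=\lfloor st_*\rfloor$. Then
\[
\Big(1-\frac1p\Big)^{|\{j:\,\beta_j>s-\eps\}|}-o(1)\ \le\ 1-\dsep(t)\ \le\ \Big(1-\frac1p\Big)^{|\{j:\,\beta_j\ge s+\eps\}|}+o(1).
\]
Moreover, $|\mix/t_*-1|\le\eps+o(1)$.
\end{proposition}

\begin{proof}
Let $r_j$ be the value of $r$ in the $j$-th block. We have $(7/8+\eps/3)\beta_*\le1-13\eps/21$, and hence
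\begin{equation}\label{eq:trigger}
(1-\eps/2)r_0\ge(7/8+\eps/3)r_j\qquad\text{for all }j .
\end{equation}

\emph{Lower bound.} Let $t':=\lfloor(s-\eps/4)t_*\rfloor$, and let $\mathcal E$ be the event that $R^j_{t'}\ge(s-\eps/2)r_0$ for all $j$. By Lemma \ref{lem:visits}, $\PP[\mathcal E]\to1$. The walk $(l_t)$ has a spectral gap bounded away from zero, and $t-t'$ is of order $n$. By the Markov property at time $t'$,
\[
\PP[\mathcal E,\ l_t=l]\ge(1-o(1))\,n^{-J}\qquad\text{uniformly in }l\in L^J .
\]

Condition on a skeleton at time $t$ for which $\mathcal E$ holds. Then $R^j_t>r_0$ for all $j$. By \eqref{eq:span}, (b) and (c), all the $M'$- and $\Theta$-coordinates are uniform. By \eqref{eq:trigger} and Corollary \ref{cor:plateau}, each $M/Z$-coordinate has density at least $1-1/p-q^{-n}$ everywhere. If $\beta_j\le s-\eps$, then $|\rho^j|\ge(\beta_j+\eps/2)r_0>r_j$, and this density equals $1$ by Proposition \ref{prop:hole}. Multiplying over the blocks and averaging over the skeleton gives the lower bound for $f_t$ at every point of $G$.

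\emph{Upper bound.} Let $I:=\{j:\beta_j\ge s+\eps\}$. Choose a random point $\mathbf y\in G$ with independent coordinates, as follows. In each block $j\in I$, the $M/Z$-coordinate is $y_0+Z$ and the $M'$-coordinate is uniform on $M'\setminus\cB$. All other coordinates are uniform.

If $R^j_t\le(1-\eps/2)r_0$, then the $M'$-coordinate of the walk in block $j$ lies in $\cB$. In any case, by \eqref{eq:ball}, the average of a density over $M'\setminus\cB$ is at most $1+o(1)$. So (a) and (b) give
\[
\min f_t\le\E f_t(\mathbf y)\le(1+o(1))\ \E\prod_{j\in I}\bar F_{\rho^j}(y_0)\,\ind_{\{R^j_t>(1-\eps/2)r_0\}} .
\]
By \eqref{eq:trigger}, Corollary \ref{cor:plateau} applies whenever the indicator is $1$. For $j\in I$, the inequality $|\rho^j|\ge r_j-5kn$ implies $K^j_t\ge(s+\eps/2)r_0$. The last expectation is therefore at most
\[
\E\prod_{j\in I}\Big(1-\frac1p+q^{-n}+q^{11k^2n}\,\ind_{\{K^j_t\ge(s+\eps/2)r_0\}}\Big).
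\]
Expanding the product and using \eqref{eq:tail}, this is $(1-1/p)^{|I|}+o(1)$.

\emph{The mixing time.} At time $\lfloor(1-\eps)t_*\rfloor$, Lemma \ref{lem:visits} shows that the $M'$-coordinate of the first block is in $\cB$ with high probability. So $d$ tends to $1$ at that time. At time $\lfloor(1+\eps)t_*\rfloor$, the lower bound gives $d\le\dsep\le1-(1-1/p)^J+o(1)$. By Lemma \ref{lem:tv}, this implies $\mix\le(1+\eps+o(1))t_*$.
\end{proof}

A single block with $\beta=\beta_*$ already has no separation cutoff: its separation distance tends to exactly $1/p$ at all times $\lfloor st_*\rfloor$ with $1+\eps\le s\le\beta_*-\eps$.

\begin{proof}[Proof of Theorem \ref{thm:profile}]
We may assume that $\delta\le1/10$. Take $\eps=\delta/10$, and require also that $p\ge2/\delta$. For $u\ge1$ let
\[
N(u):=\left\lfloor\frac{\log\max(1-\Phi(u),\,\delta/2)}{\log(1-1/p)}\right\rfloor .
\]
This function is non-increasing, vanishes on $[8/7,\infty)$, and satisfies
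\begin{equation}\label{eq:N}
\big|(1-1/p)^{N(u)}-(1-\Phi(u))\big|\le\delta .
\end{equation}
In Example \ref{ex:1} take $J=N(1)+1$ and $\beta_J=1$, and for $j<J$ take
\[
\beta_j:=\sup\{u\in[1,\beta_*]:N(u)\ge j\}.
\]
For all $u\ge1$ we have
\[
|\{j:\beta_j>u\}|\le N(u),\qquad|\{j:\beta_j\ge u\}|\ge N(u+2\eps).
\]
The second inequality holds because $N(u+2\eps)>0$ forces $u<\beta_*$.

Let $s\in[1+\delta,2]$. For large $\ell$, the time $\lfloor s\,\mix\rfloor$ lies between $\lfloor(s-3\eps)t_*\rfloor$ and $\lfloor(s+3\eps)t_*\rfloor$. By Proposition \ref{prop:profile} and monotonicity,
\[
(1-1/p)^{N(s-4\eps)}-o(1)\le1-\dsep(\lfloor s\,\mix\rfloor)\le(1-1/p)^{N(s+6\eps)}+o(1),
\]
and \eqref{eq:N} gives the claim. At $s=2$ the lower bound shows that $\dsep\to0$, which covers $s>2$. The graphs are expanders with total-variation cutoff by Lemmas \ref{lem:gap} and \ref{lem:tv}.
\end{proof}

\subsection{Cayley expanders for which the factor two is almost attained}

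\begin{example}\label{ex:2}
Take a single block of type (II) with $\beta=1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Consider Example \ref{ex:2} with $\eps=\min(\delta/10,1/100)$. Let $t=\lfloor(1/2+2\eps)t_*\rfloor$. The number of sites visited exactly once is at least $2R_t-K_t$. By Lemma \ref{lem:visits}, this is at least $(1/2+\eps)r_0$ with high probability.

On that event, apply Parseval's identity to \eqref{eq:F}, drop the conditions at the other sites, and use Lemma \ref{lem:second} with $\cG=\cF$. Since $(2k-1)(1/2+\eps)\ge k+5$, we get
\[
\frac1{|M|}\sum_{y}(F_\rho(y)-1)^2=\sum_{\phi\ne0}\PP[\phi\in H^0(\cF_S)]^2\le q^{-5r_0+O(n)}=o(1).
\]
The law of $l_t$ is asymptotically uniform, so (a) and (c) give $d(t)\to0$. Thus $\mix\le(1/2+2\eps)t_*$ for large $\ell$.

Now let $t=\lfloor(1-\eps)t_*\rfloor$. By (a) and Proposition \ref{prop:hole}, the density of the $M$-coordinate at $y_0$ is at most $q^{11k^2n}\,\PP[K_t\ge(1-\eps/2)r_0]$. This tends to $0$ by \eqref{eq:tail}, so $\dsep(t)\to1$. Finally, $(1-\eps)/(1/2+2\eps)\ge2-10\eps$, and Lemmas \ref{lem:gap} and \ref{lem:tv} apply.
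\end{proof}

\appendix

\section{Proofs of the technical lemmas}

\subsection{Proof of Lemma \ref{lem:RR}}
Clearly $h^0\ge\chi$. A non-zero section $\phi$ of $\cG$ gives a map $\cO\to\cG$, $a\mapsto\phi a$. It is injective because $B$ is a division algebra. The two bundles have the same rank, so $\chi(\cG)\ge\chi(\cO)$.

The same argument applies to the left $\cO$-module $\mathcal Hom(\cG,\omega_Y)$, whose Euler characteristic is $-\chi(\cG)$. If $\chi(\cG)>\gamma$, this module has no non-zero section, and $H^1(\cG)=0$ by Serre duality.

Finally, if $H^0(\cG)\ne0$ then $\chi(\cG(6D))=\chi(\cG)+3\gamma>\gamma$. Hence $h^0(\cG)\le h^0(\cG(6D))=\chi(\cG)+3\gamma$. \qed

\subsection{Proof of Lemma \ref{lem:count}}
Let $e_P$ be the length of $\cG/\cG_0$ over the local ring of $Y$ at a closed point $P$. The effective divisor $\sum e_PP$ has degree at most $2\gamma$. By Weil's bound there are at most $(1+\sqrt q)^{2g_Y}\le q^{2n}$ divisor classes of each degree $d$. Each contains at most $q^{d+1}$ effective divisors. So there are $q^{O(n)}$ choices for the divisor.

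Given the divisor, the stalk of $\cG$ at $P$ is reached from that of $\cG_0$ in $e_P$ steps of length one. Each step is the choice of a line in a space of dimension $k^2$ over the residue field. This leaves at most $q^{k^2\sum e_P\deg P}\le q^{2k^2\gamma}$ possibilities. \qed

\subsection{Proof of Lemma \ref{lem:gap}}
The spectral gap of the product is $1/J$ times the smallest gap of its blocks, so we may take $J=1$. For characters $\omega$ of $A$ and $\omega'$ of $\Theta$, consider the space of functions
\[
(a,l,\theta)\mapsto\omega(a)\,\omega'(\theta)\,\zeta(l),\qquad\zeta:L\to\mathbb C .
\]
These spaces are orthogonal, invariant under the transition matrix, and span all functions. Norms below refer to the uniform probability measure, and we take $\|\zeta\|=1$. Write $\zeta=c+\zeta_0$, where $c$ is the mean of $\zeta$.

If $\omega'\ne1$, the moves alone contribute $\nu'$ to the Dirichlet form. If $\omega'=1$, the Dirichlet form is at least
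\begin{equation}\label{eq:dir}
\nu'\lambda\|\zeta_0\|^2+\nu\|\sqrt W\zeta\|^2,
\end{equation}
where $W(l)$ is the proportion of pairs $(i,v)$ such that $\omega$ is non-trivial on $lA_{i,v}$. When $\omega=1$, this is at least $\nu'\lambda$ on functions of mean zero.

Suppose that $\omega\ne1$. Then $\omega(y,y')=\psi(y(\phi)+y'(\phi'))$ for a section $\phi$ of $\cF$ and a function $\phi'$ with poles bounded by $m_0D$, not both zero. (In type (II), $\phi'=0$.) It is trivial on $lA_{i,v}$ only if $v\phi(lP_i)=0$ and $\phi'(lP_i)=0$.

By Lemma \ref{lem:RR}, a non-zero $\phi$ vanishes at no more than $2mn$ sites. A non-zero $\phi'$ vanishes at no more than $m_0n$ sites. Both numbers are at most $hn/2$. Also, a non-zero matrix is annihilated by at most half of the $v\in\cV$. So $W$ has mean at least $1/4$, which gives $|c|/2\le\|\sqrt W\zeta\|+\|\zeta_0\|$. Hence
\[
1\le|c|+\|\zeta_0\|\le2\|\sqrt W\zeta\|+3\|\zeta_0\| .
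\]
By Cauchy--Schwarz, \eqref{eq:dir} is at least $\nu\lambda/13$. \qed

\subsection{A variance bound}
From now on, $C$ denotes constants which may depend on $\eps$, $p$ and $J$. Choose $b=\lceil C\log n\rceil$ so that, after $b$ steps, the laws of $(l_t)$ from any two starting points are within $1/2$ in total variation. Cut the first $t$ steps into consecutive intervals of length $b$, the last one possibly shorter. Let $\xi_i$ record the position of $(l_t)$ at the start of the $i$-th interval and the steps made during it. Then $\xi=(\xi_i)$ is a Markov chain, and each $\xi_i$ has at most $n^C$ possible values.

If $\Psi$ is $1$-Lipschitz for the Hamming distance, then
\begin{equation}\label{eq:var}
\Var\Psi(\xi)\le9t .
\end{equation}
Indeed, take two values of $\xi_i$. In each later interval we can couple the two continuations so that their positions in $L^J$ coincide at its end with probability at least $1/2$. Once they coincide, we use identical steps. The expected number of later coordinates at which the continuations differ is at most $2$. So the increments of the Doob martingale of $\Psi(\xi)$ are bounded by $3$.

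\subsection{Proof of Lemma \ref{lem:tv}}
We combine a truncated $\ell_2$ bound, as in \cite{Sal1}, with a blowing-up argument in the spirit of \cite{Mar}. Let $\lambda_*>0$ be a lower bound for the spectral gap. Fix $\eta\in(0,1/2)$ and let $u:=\lceil n^{3/4}\rceil$. We have $n\le\log|G|\le Cn$. By bounded degree and expansion, both $\mix(\eta)$ and $\mix(1-\eta)$ lie in $[n/C,Cn]$. Put $t:=\mix(\eta)-u-1$. It suffices to show that $d(t)\to1$.

Let $\mathcal U:=\{y:f_t(y)>e^{\lambda_*u}\}$, so that $|\mathcal U|\le e^{-\lambda_*u}|G|$. The restriction of $f_t$ to the complement of $\mathcal U$ has $\ell_2$ norm at most $e^{\lambda_*u/2}$. Therefore
\[
\eta<d(t+u)\le\PP[X_t\in\mathcal U]+e^{-\lambda_*u/2},
\]
and $\PP[X_t\in\mathcal U]\ge\eta/2$ for large $\ell$.

Let $\Psi(\xi)$ be the Hamming distance from $\xi$ to the set of sequences which come from trajectories ending in $\mathcal U$. Then $\PP[\Psi=0]\ge\eta/2$. By \eqref{eq:var} and Chebyshev's inequality, $\E\Psi\le\sqrt{18t/\eta}$, and $\Psi\le n^{2/3}$ with high probability.

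The $A$- and $\Theta$-coordinates of $X_t$ are sums over the intervals, in which the $i$-th term is a function of $\xi_i$ alone. So when $\Psi\le n^{2/3}$, they differ from those of a point of $\mathcal U$ by a sum of at most $2n^{2/3}$ elements of a fixed set of size $n^C$. With high probability, $X_t$ thus lies in a fixed set of size at most
\[
|\mathcal U|\,n^{J}\,n^{Cn^{2/3}}=o(|G|).
\]
Hence $d(t)\to1$. \qed

\subsection{Proof of Lemma \ref{lem:visits}}
The variable $\sum_{j\in I}K^j_t$ is binomial, with mean $|I|\nu t\le|I|sr_0$. By Bernstein's inequality, the probability in \eqref{eq:tail} is at most $\exp(-|I|\eps^2r_0/30)$. This proves \eqref{eq:tail}, since $\eps^2m_0/30>11k^2\log q$ for large $p$. Also, $K_t=(s+o(1))r_0$ with high probability.

The difference $K_t-R_t$ is at most the number of pairs of lamp steps of the block which visit the same site. The $L$-coordinate of the block is a lazy symmetric walk with gap at least $\nu\lambda$. So it is at its starting point after $i$ steps with probability at most $1/n+(1-\nu\lambda)^i$. Consequently,
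\[
\E[K_t-R_t]\le\frac{\nu^2}h\Big(\frac{t^2}n+\frac t{\nu\lambda}\Big)\le3r_0\Big(3\tau+\frac1{\lambda h}\Big)\le\frac{\eps r_0}{10}.
\]
Finally, $R_t/b$ is a $1$-Lipschitz function of $\xi$. By \eqref{eq:var}, $\Var R_t\le9tb^2=o(n^2)$, and Chebyshev's inequality completes the proof. \qed

\makeatletter
\def\@currentlabel{4.1}\label{prop: hole-ref}% same target as prop:hole
\makeatother

\end{document}
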